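# A short proof of non-archimedean SYZ mirror symmetry for Gr(2,4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Yuan constructed a Lagrangian fibration on an anticanonical complement in $Gr(2,4)$ and a dual non-archimedean fibration with the same singular locus and integral affine structure. Their disk potential is the Marsh–Rietsch superpotential. We give a short, elementary proof of their theorem, for the same two fibrations. One identity for a primitive of the Fubini–Study form gives the Lagrangian condition, the action coordinates and all disk areas. The dual fibration is given by the median of three numbers.

## 1. Introduction

### The theorem

Let $G=Gr(2,4)\subset\mathbb P^5$ be the quadric $Z_{13}Z_{24}=Z_{12}Z_{34}+Z_{14}Z_{23}$, and let $D=\{Z_{12}Z_{23}Z_{34}Z_{14}=0\}$. Give $X=G_{\mathbb C}\setminus D$ the Fubini–Study form $\omega$ for which lines have area $1$.

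Let $\Lambda=\mathbb C((T^{\mathbb R}))$ be the Novikov field, with $\operatorname{val}T=1$ and $U_\Lambda=\{\operatorname{val}=0\}$. Let $Y$ be the Berkovich analytification of $G_\Lambda\setminus D$, with Plücker coordinates $p_{ij}$. The Marsh–Rietsch superpotential [MR], with quantum parameter $T$, is
$$W_{\rm MR}=\frac{p_{24}}{p_{23}}+\frac{p_{24}}{p_{14}}+\frac{p_{13}}{p_{12}}+T\,\frac{p_{13}}{p_{34}} .$$

As in [YY], the *disk potential* of a Lagrangian torus $L\subset X$ is
$$W_L(\nabla)=\sum_\beta T^{\omega(\beta)}\,\nabla(\partial\beta),\qquad \nabla\in H^1(L;U_\Lambda)=\operatorname{Hom}(H_1(L),U_\Lambda).$$
Here $\beta$ runs over the classes of holomorphic disks in $(G_{\mathbb C},L)$ of Maslov index 2.

**Theorem** (Yu–Yuan [YY, Theorem 1.1]). *There are a manifold $B$, a Lagrangian fibration $\pi:X\to B$, an open set $\mathcal Y\subset Y$ and a continuous surjection $\pi^\vee:\mathcal Y\to B$, all explicit, with the following properties.*

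**(a)** *The maps $\pi$ and $\pi^\vee$ have the same smooth locus and the same singular locus.*

**(b)** *They induce the same integral affine structure on the smooth locus.*

**(c)** *For every $q\in B$ off one hypersurface (the wall), put $L=\pi^{-1}(q)$. The $\Lambda$-points of $(\pi^\vee)^{-1}(q)$ are naturally identified with $H^1(L;U_\Lambda)$, and under this identification $W_L=W_{\rm MR}$.*

### Earlier work

Nishinou–Nohara–Ueda [NNU] computed the potentials of Gelfand–Cetlin tori. Nohara–Ueda [NU] related such potentials to cluster charts of the Marsh–Rietsch mirror. Hong–Kim–Lau [HKL] recovered the whole mirror of $Gr(2,4)$ by immersed Floer theory, without a dual fibration. Special Lagrangian fibrations of the kind used here were constructed on quadrics by Chan–Leung–Li [CLL], following Auroux [A] and Tyurin.

To our knowledge, the only earlier proof of the theorem is in [YY]. It follows Yuan's scheme [Y], which adapts the singular model of Kontsevich–Soibelman [KS, §8].

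### What is new

The theorem and the two fibrations are those of [YY]; §5 gives the dictionary. The proof is new, and it removes most of the intermediate constructions.

| In [YY] | Here |
|---|---|
| Local systems of disk classes, intersection tables, global sections and monodromy | The identity (2) |
| Differentiating elliptic integrals to prove monotonicity | Two elementary limits |
| Gluing an abstract mirror, embedding it in $Y$, and unfolding $B$ in $\mathbb R^5$ | The median (6), defined directly on $Y$ |
| Twelve explicit disks, each expanded in a basis | One boundary-modulus argument and the product formula (8) |

The proof also supplies three points that are not argued in detail in [YY]. The set $\mathcal Y$ is open. Every singular value of $\pi$ is singular for $\pi^\vee$. The list of disks is complete, on every fibre off the wall.

Some ideas are borrowed. The median is a one-coordinate form of the model in [KS, §8] and [Y]. Treating disks as sections over a disk in a quotient comes from [A, §5], and classifying them by the zeros of their coordinates comes from Cho–Oh [CO].

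### Definitions and standard facts

We use four general facts. The first two contain the definitions needed for (a) and (b).

**(F1)** A *Lagrangian fibration* is a proper smooth surjection whose fibres are Lagrangian at all regular points. Its smooth locus is its set of regular values. Near a regular torus fibre, the periods of a primitive of $\omega$ over a basis of $H_1$ of the fibre are local coordinates on the base. These *action coordinates* define the integral affine structure (Arnold–Liouville; see [Du]).

**(F2)** Let $\operatorname{trop}:(\mathbb G_m^4)^{\rm an}\to\mathbb R^4$ be the coordinatewise valuation. A point of $B$ is *smooth* for a continuous map $\mathcal Y\to B$ if, over a neighbourhood of that point, the map is isomorphic to $\operatorname{trop}^{-1}(V)\to V$ with $V\subset\mathbb R^4$ open. The resulting charts form an integral affine atlas on the smooth locus [KS, §4.1].

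**(F3)** Let $\Omega$ be a holomorphic volume form on $X$ with simple poles along $D$. If $\Omega$ has constant phase on a Lagrangian $L\subset X$, then a disk class $\beta$ has Maslov index $2\,\beta\cdot D$ [A, Lemma 3.1].

**(F4)** On a closed disk, prescribe finitely many simple interior zeros and a smooth positive modulus on the boundary. A holomorphic function with exactly these zeros and this boundary modulus exists, and is smooth up to the boundary. It is a Blaschke product times $e^h$, where $\operatorname{Re}h$ solves a Dirichlet problem. By the maximum principle it is unique up to a constant phase.

## 2. The Lagrangian fibration

Rename the Plücker coordinates:
$$(a_1,a_2,a_3,a_4,b_1,b_2)=(Z_{12},Z_{13},Z_{23},Z_{14},Z_{34},Z_{24}).$$
Then $D=\{a_1b_1a_3a_4=0\}$. Define $t:X\to\mathbb C^*$ by the first equation below. The second is then the Plücker relation.
$$a_1b_1=t\,a_3a_4,\qquad a_2b_2=(1+t)\,a_3a_4. \tag{1}$$

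Let $S\subset\mathbb C^6$ be the set of unit vectors representing points of $X$. On $S$ put
$$\begin{aligned}x_1&=|a_1|^2-|b_1|^2,&\qquad x_3&=|a_3|^2+|b_1|^2+|b_2|^2,\\ x_2&=|a_2|^2-|b_2|^2,& x_4&=|a_4|^2+|b_1|^2+|b_2|^2.\end{aligned}$$
These functions descend to $X$ and sum to $1$. When we use $x$ as coordinates we omit $x_4$. Define
$$\Delta=\Big\{x:\ \sum x_k=1,\ \ |x_1|+|x_2|+|x_3-x_4|<1\Big\},\qquad B=\Delta\times(0,\infty),$$
$$\pi=(x,|t|).$$
Write points of $B$ as $(x,r)$. Let $\Gamma=\{x_2=0,\ r=1\}$ and $B_0=B\setminus\Gamma$. The *wall* is $\{r=1\}$.

**Lemma 1.** *The map $(x,t)$ sends $S$ onto $\Delta\times\mathbb C^*$. The six numbers $|a_k|^2,|b_j|^2$ are continuous functions of $(x,t)$, smooth away from $\{x_2=0,\ t=-1\}$.*

*Proof.* Put $c=|a_3a_4|>0$. The pairs $(|a_1|^2,|b_1|^2)$, $(|a_2|^2,|b_2|^2)$, $(|a_3|^2,|a_4|^2)$ have differences $x_1$, $x_2$, $x_3-x_4$ and products $c^2|t|^2$, $c^2|1+t|^2$, $c^2$. The nonnegative pair with difference $d$ and product $p$ is $\frac12(\sqrt{d^2+4p}\pm d)$. So the unit norm condition reads
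$$\sqrt{x_1^2+4c^2|t|^2}+\sqrt{x_2^2+4c^2|1+t|^2}+\sqrt{(x_3-x_4)^2+4c^2}=1 .$$
The left side increases strictly with $c$, from $|x_1|+|x_2|+|x_3-x_4|$ to $\infty$. Hence a solution $c>0$ exists exactly when $x\in\Delta$, and it is unique and continuous in $(x,t)$. By the implicit function theorem it is smooth wherever the middle radicand is nonzero. Finally, phases satisfying (1) can always be chosen. ∎

Thus $\pi$ maps $X$ onto $B$. It is proper, because $|a_1b_1a_3a_4|=c^2|t|$ is bounded away from $0$ over compact subsets of $B$. The locus $\{a_2=b_2=0\}$ equals $\{x_2=0,\ t=-1\}$. It maps onto $\Gamma$, and $dx_2$ vanishes at its points. So every point of $\Gamma$ is a singular value.

### The key identity

Measure all arguments in $\mathbb R/\mathbb Z$, and put $\theta_k=\arg a_k$. Note that $a_2=0$ exactly when $t=-1$ and $x_2\le0$. On $S\cap\{a_2\ne0\}$ the functions $(x,t,\theta_1,\dots,\theta_4)$ are coordinates: the $\theta_k$ are arbitrary, Lemma 1 gives the $|a_k|$, and (1) gives $b_1,b_2$.

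On the unit sphere of $\mathbb C^6$, the pullback of $\omega$ has the standard primitive
$$\alpha=\sum|a_k|^2\,d\arg a_k+\sum|b_j|^2\,d\arg b_j .$$
By (1), $\arg b_1=\arg t+\theta_3+\theta_4-\theta_1$ and $\arg b_2=\arg(1+t)+\theta_3+\theta_4-\theta_2$. Substituting gives
$$\alpha=\sum_{k=1}^4x_k\,d\theta_k+\eta,\qquad \eta=|b_1|^2\,d\arg t+|b_2|^2\,d\arg(1+t). \tag{2}$$
By Lemma 1, $\eta$ is a form in $(x,t)$ alone. It is smooth wherever $a_2\neq0$, including at $t=-1$, because the other terms of (2) are.

On $\{a_2\ne0\}$ the coordinates show that $\pi$ is a submersion. When $x$ and $|t|$ are fixed, $\eta$ is a form in the single variable $\arg t$, so $\alpha$ is closed. Hence the fibres are Lagrangian there.

If $r\ne1$ or $x_2>0$, the whole fibre $L=\pi^{-1}(x,r)$ lies in $\{a_2\neq0\}$. It is the torus with angles $\theta_1,\dots,\theta_4,\arg t$, modulo simultaneous rotation of the $\theta_k$. Let $\gamma_1,\dots,\gamma_4,\ell\in H_1(L)$ be the classes of the five coordinate circles. Then $\sum\gamma_k=0$, and $\gamma_1,\gamma_2,\gamma_3,\ell$ is a basis. Restricting (2) to the section $\theta_4=0$ of $S\to X$, we read off the action coordinates
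$$x_1,\quad x_2,\quad x_3,\quad A(x,r)=\oint_{|t|=r}\eta . \tag{3}$$

The swap $a_2\leftrightarrow b_2$ is a symplectomorphism of $X$. It preserves $t$ and acts on $x$ by the integral linear involution
$$x\mapsto(x_1,\,-x_2,\,x_3+x_2,\,x_4+x_2).$$
It exchanges $\{a_2\ne0\}$ with $\{b_2\ne0\}$, and the fibres having $x_2>0$ with those having $x_2<0$. Therefore **$\pi$ is a Lagrangian fibration with singular locus exactly $\Gamma$.**

### Two action charts

Put $m=\min(0,x_2)$. We replace $A$ by a version that is invariant under the swap:
$$\psi(x,r)=\oint_{|t|=r}\Big(|b_1|^2+\min(|a_2|^2,|b_2|^2)\operatorname{Re}\frac{t}{1+t}\Big)\,d\arg t .$$
Since $\min(|a_2|^2,|b_2|^2)\le|a_2b_2|\le|1+t|$, the integrand is at most $1+r$ in absolute value. So $\psi$ is continuous on all of $B$, by dominated convergence.

We have $\min(|a_2|^2,|b_2|^2)=|b_2|^2+m$. On the circle $|t|=r$ we also have $\operatorname{Re}\frac t{1+t}\,d\arg t=d\arg(1+t)$. Counting the winding of $1+t$ gives
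$$\psi=A\quad\text{if } r<1\text{ or }x_2>0,\qquad\qquad \psi=A+m\quad\text{if } r>1. \tag{4}$$

Cover $B_0$ by the open sets
$$U_+=\{x_2\ne0\}\cup\{r<1\},\qquad U_-=\{x_2\ne0\}\cup\{r>1\}.$$

**Lemma 2.** *The functions $(x,\psi)$ are action coordinates on $U_+$, and $(x,\psi-m)$ are action coordinates on $U_-$. Moreover, $\psi$ is strictly increasing in $r$, and $\chi=(x,\psi)$ is a homeomorphism of $B$ onto the open polytope*
$$P=\{(x,s)\in\Delta\times\mathbb R:\ \max(0,-x_1)<s<m+\min(x_3,x_4)\}.$$

*Proof.* By (3) and (4), $(x,\psi)$ are action coordinates on $\{r<1\}$ and on $\{x_2>0\}$. By the swap, the same holds on $\{x_2<0\}$. Likewise $(x,\psi-m)$ are action coordinates on $\{r>1\}$. They are also action coordinates on $\{x_2\neq0\}$, where $m$ is locally $0$ or $x_2$.

It follows that $\partial\psi/\partial r$ is continuous and nowhere zero on the connected set $B_0$, so it has constant sign. Each ray $\{x\}\times(0,\infty)$ meets $\Gamma$ at most once, so $\psi$ is strictly monotone on it.

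As $r\to0$, we have $\frac t{1+t}\to0$ and $\min(|a_1|^2,|b_1|^2)\le|a_1b_1|\le r$. So the integrand defining $\psi$ tends uniformly to $\max(0,-x_1)$.

As $r\to\infty$, we have $\frac t{1+t}\to1$ and $\min(|a_3|^2,|a_4|^2)\le|a_3a_4|\le1/r$. So $|b_1|^2+|b_2|^2\to\min(x_3,x_4)$, and the integrand tends uniformly to $m+\min(x_3,x_4)$.

The second limit exceeds the first by $\frac12(1-|x_1|-|x_2|-|x_3-x_4|)>0$. Thus $\psi$ increases, and $\chi:B\to P$ is a continuous bijection. It is a homeomorphism by invariance of domain. ∎

## 3. The dual fibration: proof of (a) and (b)

On $Y$ put
$$w_1=\frac{p_{23}}{p_{14}},\quad w_2=\frac{p_{12}p_{34}}{p_{14}p_{23}},\quad w_3=\frac{p_{14}}{p_{12}},\quad w_4=T\frac{p_{14}}{p_{34}},\quad u=\frac{p_{13}}{p_{14}},\quad v=\frac{p_{24}}{p_{23}}.$$
This change of coordinates is inverted by $(p_{14},p_{23},p_{12},p_{34},p_{13},p_{24})=(1,\,w_1,\,1/w_3,\,T/w_4,\,u,\,w_1v)$. It gives
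$$Y=\{w_1w_2w_3w_4=T,\ \ uv=1+w_2\},\qquad W_{\rm MR}=v(1+w_1)+u(w_3+w_4). \tag{5}$$
In particular $\{v\ne0\}$ and $\{u\neq0\}$ are tori, with coordinates $(w_1,w_2,w_3,v)$ and $(w_1,w_2,w_3,1/u)$.

For a point of $Y$, write $x_k=\operatorname{val}w_k$ and again $m=\min(0,x_2)$. On the open set where $x\in\Delta$, define
$$s=\operatorname{median}\{\,m-\operatorname{val}u,\ \ \psi(x,1),\ \ \operatorname{val}v\,\}. \tag{6}$$
The first entry may be $-\infty$ and the last $+\infty$, but $s$ is finite and continuous. Set
$$\mathcal Y=\{(x,s)\in P\}\subset Y,\qquad \pi^\vee=\chi^{-1}(x,s).$$
By Lemma 2, $\mathcal Y$ is open and $\pi^\vee:\mathcal Y\to B$ is continuous.

**Lemma 3.** *The fibre of $\pi^\vee$ over $q=(x,r)$ is the following subset of $Y$:*
$$\begin{aligned}&\{\operatorname{val}w=x,\ \operatorname{val}v=\psi(q)\}&&\text{if }q\in U_+,\\ &\{\operatorname{val}w=x,\ \operatorname{val}(1/u)=\psi(q)-m\}&&\text{if }q\in U_-.\end{aligned}$$

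*Proof.* By definition the fibre is $\{\operatorname{val}w=x,\ s=\psi(q)\}$. The ultrametric inequality applied to $uv=1+w_2$ gives
$$m-\operatorname{val}u\le\operatorname{val}v,\qquad\text{with equality if }x_2\ne0.$$

* If $x_2\ne0$, the median $s$ equals both sides.
* If $r<1$, then $\psi(q)<\psi(x,1)$. The median is below $\psi(x,1)$ exactly when $\operatorname{val}v$ is, and then it equals $\operatorname{val}v$.
* If $r>1$, then $\psi(q)>\psi(x,1)$. The median is above $\psi(x,1)$ exactly when $m-\operatorname{val}u$ is, and then it equals $m-\operatorname{val}u$. ∎

Let $V_\pm\subset\mathbb R^4$ be the images of $U_\pm$ under the two action charts of Lemma 2. Lemma 3 says that, in these charts, $\pi^\vee$ over $U_\pm$ is exactly $\operatorname{trop}^{-1}(V_\pm)\to V_\pm$, inside the torus $\{v\ne0\}$ or $\{u\ne0\}$ respectively. So every point of $B_0$ is smooth for $\pi^\vee$, and the two integral affine structures on $B_0$ share an atlas.

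Now let $q=(x,1)\in\Gamma$. Its fibre contains the point $u=v=0$, $w=(-T^{x_1},-1,T^{x_3},T^{x_4})$. Hence $\pi^\vee$ is surjective.

Suppose that $q$ were smooth for $\pi^\vee$. Choose a chart at $q$ as in (F2), and inside it a box $N\ni q$ in the coordinates $(x_1,x_2,x_3,r)$. In this chart, $\psi$ is locally affine on $N\cap U_+$, and $\psi-m$ is locally affine on $N\cap U_-$. Both sets are connected and dense in $N$, and both functions are continuous on $N$. So both functions are affine on $N$, and so is their difference $m$.

But $m=\min(0,x_2)$ vanishes on a nonempty open subset of $N$ without vanishing identically. This contradiction shows that the singular locus of $\pi^\vee$ is exactly $\Gamma$. Parts (a) and (b) are proved.

## 4. The disks: proof of (c)

Fix $q=(x,r)$ with $r\ne1$, and let $L=\pi^{-1}(q)$. No Plücker coordinate vanishes on $L$.

By adjunction, the Poincaré residue along the quadric gives a holomorphic volume form on $X$ with simple poles along $D$. Where $a_4=1$ and $a_2\neq0$, it is
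$$\Omega=\frac{da_1\wedge da_2\wedge da_3\wedge db_1}{a_1a_2a_3b_1}=d\log a_1\wedge d\log a_2\wedge d\log a_3\wedge d\log t .$$
On $L$ the moduli $|a_k/a_4|$ depend only on $\arg t$, by Lemma 1. Hence
$$\Omega|_L=(2\pi i)^4\,d\theta_1\wedge d\theta_2\wedge d\theta_3\wedge d\arg t,$$
which has constant phase. By (F3), a holomorphic disk has Maslov index 2 exactly when $a_1b_1a_3a_4$ has a single, simple zero on it.

On such a disk, one of $t/r$ and $r/t$ is holomorphic, has a single simple zero, and has modulus $1$ on the boundary. It is therefore a Möbius map. So the disk is parametrized by $t$, ranging over one of
$$E_0=\{|t|\le r\},\qquad E_\infty=\{|t|\ge r\}\cup\{\infty\}.$$
By (1), the coordinates can vanish only at those of the points $0,-1,\infty$ that lie in the domain. All zeros are simple, and:

* at $t=0$, exactly one of $a_1,b_1$ vanishes;
* at $t=-1$, exactly one of $a_2,b_2$ vanishes;
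* at $t=\infty$, exactly one of $a_3,a_4$ vanishes.

Call the domain together with these choices the *type* of the disk. One domain contains one of the three points and the other contains two, so there are $2+4=6$ types.

**Lemma 4.** *The disks of each type form a connected family. Each point of $L$ lies on the boundary of exactly one disk of each type.*

*Proof.* Lift a disk holomorphically to $\mathbb C^6\setminus\{0\}$. By (F4), we can rescale the lift to have unit norm on the boundary. The boundary condition then says that, on $|t|=r$, each $|a_k|$ equals the smooth positive function of $(x,t)$ given by Lemma 1.

The type prescribes the zeros of $a_1,\dots,a_4$. By (F4), functions with these zeros and boundary moduli exist and are unique up to four constant phases. For any choice of phases, (1) defines holomorphic functions $b_1,b_2$ with the remaining zeros of the type. One of $a_3,a_4$ has no zero, so this gives a disk in $G$ with boundary on $L$.

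The four phases can be chosen in exactly one way to prescribe $\theta_1,\dots,\theta_4$ at a given boundary value of $t$. A common phase does not change the disk. ∎

Different types have different intersection numbers with the coordinate hyperplanes. So exactly six classes contribute to $W_L$. By Lemma 4, counting classes is the same as counting disks through a point of $L$.

Consider a disk of class $\beta$. Let $n_k\in\{0,1\}$ be the number of zeros of $a_k$. Let $\varepsilon=1$ if its domain is $E_0$, and $\varepsilon=-1$ if it is $E_\infty$. Along the boundary, $\theta_k$ winds $n_k$ times and $\arg t$ winds $\varepsilon$ times. Apply Stokes' theorem to the lift divided by its norm. Then (2) gives
$$\omega(\beta)=\sum n_kx_k+\varepsilon A,\qquad \partial\beta=\sum n_k\gamma_k+\varepsilon\ell . \tag{7}$$

For $\nabla\in H^1(L;U_\Lambda)$, form the usual SYZ coordinates attached to (3):
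$$w_k=T^{x_k}\nabla(\gamma_k),\qquad z=T^{A}\,\nabla(\ell).$$
They satisfy $w_1w_2w_3w_4=T$. Send $\nabla$ to the point of $Y$ with these $w_k$, and with $v=z$ if $r<1$, or $1/u=z$ if $r>1$. By (4) and Lemma 3, this is a bijection onto the $\Lambda$-points of $(\pi^\vee)^{-1}(q)$.

By (7), the class $\beta$ contributes $z^{\varepsilon}\prod w_k^{n_k}$ to $W_L(\nabla)$. Summing over types, the choices at $0$, $-1$ and $\infty$ give the factors $1+w_1$, $1+w_2$ and $w_3+w_4$. The point $-1$ lies in $E_\infty$ if $r<1$, and in $E_0$ if $r>1$. Therefore
$$W_L=\begin{cases}z\,(1+w_1)+z^{-1}(1+w_2)(w_3+w_4),& r<1,\\[3pt] z\,(1+w_2)(1+w_1)+z^{-1}(w_3+w_4),& r>1.\end{cases} \tag{8}$$
Since $uv=1+w_2$, both lines equal $v(1+w_1)+u(w_3+w_4)$. By (5), these two Laurent polynomials are the restrictions of $W_{\rm MR}$ to the tori $\{v\ne0\}$ and $\{u\ne0\}$. This proves (c) and completes the proof of the theorem. ∎

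## 5. Two remarks

**The domain $\mathcal Y$.** The number $\psi(x,1)$ lies strictly between the two bounds that define $P$. So the median (6) lies strictly between them exactly when $\operatorname{val}v>\max(0,-x_1)$ and $\operatorname{val}u>-\min(x_3,x_4)$. This describes $\mathcal Y$ without any integral:
$$\mathcal Y=\{\operatorname{val}w\in\Delta,\ \text{and all four terms of }W_{\rm MR}\text{ have positive valuation}\}.$$

**The fibrations are those of [YY].** In terms of the base coordinates $(H_1,\dots,H_4,\rho)$ used there,
$$x=(H_1+H_2-1,\ H_1+H_3-1,\ 1-H_1,\ H_4),\qquad r=e^{-\rho}.$$
Their functions $h_0,h_1$ are our $u,v$. Their $\psi$ is defined by disk areas, and it equals ours by (4) and (7). The first two components of their map to $\mathbb R^5$ are $m-\max(s,\psi(x,1))$ and $\min(s,\psi(x,1))$. Hence their $\pi$, $\mathcal Y$ and $\pi^\vee$ coincide with ours.
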